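\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\tr}{\mathrm{T}}

\begin{document}

\title{Spectral radius of hyperbolic tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(p,\geq q)$-tessellation is a $p$-regular tessellation of the plane whose faces have size at least $q$. For $p,q\geq4$, we show that the largest possible spectral radius of such a graph is $2\sqrt{p-1}+(2+o(1))(p-2)^2(p-1)^{-(q+1)/2}$ as $p+q\to\infty$. This answers a question of Dvo\v{r}\'ak and Mohar. For the regular tessellation, we express the spectral radius as the minimum of an explicit rational function, up to a relative error $O((p-1)^{-(p-2)(q-2)/2})$. In particular, the simple random walk on the surface group of genus two has spectral radius $0.662812284\ldots$.
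\end{abstract}

\section{Introduction}

Let $G$ be a connected graph of bounded degree. Its adjacency operator $A(G)$ is bounded and self-adjoint on $\ell^2(V(G))$, and the supremum $\rho(G)$ of its spectrum is the \emph{spectral radius} of $G$. If $G$ is infinite and $p$-regular, then $2\sqrt{p-1}\leq\rho(G)\leq p$, and the $p$-regular tree attains the lower bound. The ratio $\rho(G)/p$ is the spectral radius of the simple random walk on $G$, whose study goes back to Kesten \cite{K}.

After trees, the most natural examples are the tessellations of the hyperbolic plane. Following Dvo\v{r}\'ak and Mohar \cite{DM}, a \emph{$(p,\geq q)$-tessellation} is a connected infinite simple $p$-regular plane graph such that every face has size at least $q$ and every compact set contains finitely many vertices. Infinite faces are allowed. As in \cite{DM}, we assume throughout that $p,q\geq4$. The \emph{regular tessellation}, in which all faces have size $q$, is denoted by $H_{p,q}$.

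The graph $H_{4g,4g}$ is the standard Cayley graph of the fundamental group of the closed orientable surface of genus $g$, and the number $r_g:=\rho(H_{4g,4g})/(4g)$ has received particular attention. Upper bounds were found by Bartholdi, Cantat, Ceccherini-Silberstein and de la Harpe \cite{BCCH}, by \.Zuk \cite{Z}, and by Nagnibeda \cite{N}. Lower bounds were found by Bartholdi \cite{B} and Gou\"ezel \cite{G}. In genus two, the best rigorous estimates known to us are
\begin{equation}\label{eq:old}
0.662772\leq r_2\leq0.662816,
\end{equation}
from \cite{G} and \cite{N}, respectively. For other regular tessellations, see \cite{BC,HS}.

For general $p$ and $q$, Dvo\v{r}\'ak and Mohar \cite{DM} proved that every $(p,\geq q)$-tessellation satisfies
\begin{equation}\label{eq:DM}
\rho(G)\leq2\sqrt{p-1}+\frac{2}{q-3}.
\end{equation}
In the other direction, a theorem of Paschke \cite{P} on vertex-transitive graphs gives a lower bound for $\rho(H_{p,q})-2\sqrt{p-1}$ of order $(p-1)^{(1-q)/2}$. Dvo\v{r}\'ak and Mohar ended their paper by pointing out this gap and asking for the exact behavior.

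\begin{problem}[\cite{DM}]\label{prob}
What is the correct second order term in the bound on the spectral radius of $(p,\geq q)$-tessellations, when $p$ or $q$ is large?
\end{problem}

In this paper we solve Problem \ref{prob}. The answer is larger than Paschke's term by a factor of order $p$. Unless stated otherwise, implied constants are absolute.

\begin{theorem}\label{thm:second}
Let $p,q\geq4$. Both $\rho(H_{p,q})$ and the supremum of $\rho(G)$ over all $(p,\geq q)$-tessellations $G$ have the form
\[
2\sqrt{p-1}+\frac{2(p-2)^2}{(p-1)^{(q+1)/2}}\left(1+O\Big(\frac{q^2}{(p-1)^{(q-2)/2}}\Big)\right).
\]
\end{theorem}

The error term tends to zero whenever $p+q\to\infty$. Our second result goes far beyond the second order. Set $\gamma:=\sqrt{p-1}$ and
\begin{equation}\label{eq:Lambda}
\Lambda(z):=p\,\frac{z+z^{q-1}}{1+z^q}+\frac{(1-z^2)(1-z^q)(1-z^{2q-2})}{z(1-z^{q-2})(1+z^q)^2},
\qquad
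\lambda_{p,q}:=\min_{0<z\leq1/\gamma}\Lambda(z).
\end{equation}

\begin{theorem}\label{thm:formula}
Let $p,q\geq4$, with $p+q$ sufficiently large. Then
\[
|\rho(H_{p,q})-\lambda_{p,q}|\leq15\,\gamma^{1-(p-2)(q-2)}.
\]
If also $q\geq7$, then $\rho(G)\leq\lambda_{p,q}+15\,\gamma^{1-(p-2)(q-2)}$ for every $(p,\geq q)$-tessellation $G$.
\end{theorem}

For fixed $q$, this error is smaller than every power of $1/p$, so we obtain the whole asymptotic expansion.

\begin{corollary}\label{cor:Laurent}
For each $q\geq4$ there are rational numbers $c_j=c_j(q)$ such that, for all large $p$,
\[
\rho(H_{p,q})=2\gamma+\sum_{j\geq q-3}\frac{c_j}{\gamma^{j}}+O\big(\gamma^{1-(p-2)(q-2)}\big),
\]
where the series converges.
\end{corollary}

The proof is effective, and it improves both bounds in \eqref{eq:old}.

\begin{corollary}\label{cor:surface}
We have $r_2=0.662812284\ldots$, and as $g\to\infty$,
\[
r_g=\frac{\sqrt{4g-1}}{2g}+(2+o(1))(4g-1)^{1/2-2g}.
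\]
\end{corollary}

Our proof resembles the argument of Wang, Liu and Wang \cite{WLW} for the maximum spread of $K_r$-minor free graphs, which rests on the Laurent series method of Li, Linz, Lu and Wang \cite{LLLW}. They split the graph into two parts and eliminate one part from the eigen-equation by a resolvent. The resulting equation is then expanded in powers of the leading eigenvalue, and Corollary \ref{cor:Laurent} is modeled on this expansion. We apply a similar elimination to each of the infinitely many layers of a tessellation, using the layer decomposition of \cite{DM}. This gives a recursion for operators instead of a scalar equation. The main new point is that the recursion has an explicit family of almost exact fixed points. We do not obtain the exact value of $\rho(H_{p,q})$, and we do not treat $p=3$ or $q=3$.

Section \ref{sec2} describes the layers and collects some identities. In Section \ref{sec3} we carry out the elimination and derive upper and lower bounds on the spectral radius. In Section \ref{sec4} we optimize these bounds and prove the results stated above.

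\section{Preliminaries}\label{sec2}

This section fixes the notation and solves two minimization problems on paths.

\subsection{Notation}

All vectors are real and square summable. For a self-adjoint operator $M$, write $M[\x]:=\langle M\x,\x\rangle$. Thus $\rho(G)$ is the supremum of $A(G)[\x]/\|\x\|^2$, and it suffices to take nonnegative $\x$.

Call $z$ \emph{admissible} if $z>0$ and $z^{q-3}\leq1/10$. For such $z$, put $\alpha:=z^{q-3}$, $\beta:=z^{q-2}$, and
\begin{gather*}
\kappa:=\frac{z(1+\beta)}{1+z^2\beta},\qquad
t:=\frac{1-z^2\beta^2}{(1-\beta)(1+z^2\beta)},\qquad
\tau:=t-1,\qquad \zeta:=\frac{\tau}{t},\\
\mu_\pm:=\mp\frac{\zeta(1\mp\kappa)}{\kappa},\qquad
\Gamma_\pm:=\frac{t\mu_\pm}{1-\mu_\pm},\qquad
\omega:=\frac{t(1-z^2)}{2z},\qquad
\omega_m^\pm:=\omega\,\frac{1\mp z^m}{1\pm z^m}.
\end{gather*}
Here $1\leq m\leq\infty$ and $\omega_\infty^\pm=\omega$. Our error term will be
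\[
\delta=\delta(z):=15z^{(p-2)(q-2)-1}=15\beta^{p-2}/z.
\]

\subsection{Useful results}

Let $G$ be a $(p,\geq q)$-tessellation and fix a vertex $o$. Let $V_0=\{o\}$, and let $F_0$ be the set of faces at $o$. For $i\geq1$, let $V_i$ consist of the vertices outside $V_{i-1}$ that lie on a face of $F_{i-1}$. Let $F_i$ consist of the faces outside $F_{i-1}$ that meet $V_i$. The graphs $G_i:=G[V_i]$ are the \emph{layers} of $G$. Every edge lies in a layer or joins two consecutive layers.

\begin{lemma}[{\cite[Lemma 7.2]{DM}}]\label{lem:layers}
For every $i\geq1$, the following statements hold.
\begin{enumerate}
\item[\textup{(a)}] $G_i$ is a cycle or a disjoint union of two-way infinite paths. Its face containing $o$ is made up of the faces in $F_0\cup\cdots\cup F_{i-1}$, and each of its other faces is bounded by a component of $G_i$.
\item[\textup{(b)}] Each vertex of $V_i$ has at most one neighbor in $V_{i-1}$.
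\item[\textup{(c)}] Each face of $F_{i-1}$ meets $V_{i-1}$ in one vertex or in two adjacent vertices.
\end{enumerate}
\end{lemma}

A vertex of $V_i$ is \emph{black} if it has a neighbor in $V_{i-1}$, and \emph{white} otherwise. The neighbors of $v\in V_i$ in $V_{i+1}$ are its \emph{children}, ordered by the embedding. For $i\geq1$, their number $k_v$ is $p-3$ if $v$ is black and $p-2$ if $v$ is white. In particular $k_v\geq1$.

The edges from $V_i$ to $V_{i+1}$ cut the region between the two layers into the faces of $F_i$. Each such face meets $G_{i+1}$ in a path with black ends and white inner vertices, which we call a \emph{worm} (an earthworm in \cite{DM}). If the face is infinite, its worm consists of two rays and has length $\infty$. There are two kinds of worms.
\begin{itemize}
\item A \emph{vertex worm} joins two consecutive children of one vertex. Its length is at least $q-2$.
\item The \emph{edge worm} of an edge $vv'$ of $G_i$ joins the last child of $v$ to the first child of $v'$. Its length is at least $q-3$.
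\end{itemize}
In $H_{p,q}$ the lengths are exactly $q-2$ and $q-3$. The worms partition the edges of $G_{i+1}$, and each black vertex is an end of two worms. The layer $G_1$ consists of $p$ vertex worms.

\subsection{Preliminary results on paths}

The parameters were chosen so that part (a) of the next lemma holds.

\begin{lemma}\label{lem:identities}
For admissible $z$, we have
\begin{enumerate}
\item[\textup{(a)}] $\kappa^2+2\kappa\omega_{q-2}^+=1$, \ $\kappa(\omega_{q-2}^--\omega_{q-2}^+)=2t\tau$, \ and \ $\kappa(\omega_{q-3}^\pm-\omega_{q-2}^+)=\Gamma_\pm$.
\item[\textup{(b)}] $p\kappa<\Lambda(z)=t(z+z^{-1})+(p-2t)\kappa=z^{-1}+\gamma^2z+R(z)$, where
\begin{equation}\label{eq:R}
R(z):=\frac{(1-z^2)z^{q-3}}{1+z^q}\left((p-2)z^2+\frac{(1-z^2)(1-z^q)}{(1-z^{q-2})(1+z^q)}\right).
\end{equation}
\item[\textup{(c)}] $z\leq\kappa\leq\min\{1,1.1z\}$, \ $0<\zeta\leq\beta\leq\frac1{10}$, \ $1<t\leq\frac{10}9$, \ $|\mu_\pm|\leq\frac{2\zeta}{\kappa}\leq\frac15$, \ and \ $\Gamma_\pm\geq-\frac15$.
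\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the definitions and using $\beta=z\alpha$, we get
\begin{gather*}
1\pm\kappa=\frac{(1\pm z)(1\pm z\beta)}{1+z^2\beta},\qquad
\tau=\frac{(1-z^2)\beta}{(1-\beta)(1+z^2\beta)},\qquad
\zeta=\frac{(1-z^2)\beta}{1-z^2\beta^2},\\
\mu_\pm=\mp\frac{(1-z^2)(1\mp z)\alpha}{(1\pm z\beta)(1+\beta)},\qquad
1-\mu_\pm=\frac{(1\pm\alpha)(1+z^2\beta)}{(1\pm z\beta)(1+\beta)}.
\end{gather*}
Hence $2\kappa\omega_{q-2}^+=(1-z^2)(1-z^2\beta^2)/(1+z^2\beta)^2=1-\kappa^2$. It follows that
\[
\kappa(\omega_{q-2}^--\omega_{q-2}^+)=\frac{2(1-\kappa^2)\beta}{(1-\beta)^2}=2t\tau,\qquad
\kappa(\omega_{q-3}^\pm-\omega_{q-2}^+)=\mp\frac{(1-\kappa^2)(1\mp z)\alpha}{(1\pm\alpha)(1-\beta)}=\Gamma_\pm,
\]
which proves (a). Next,
\[
z+z^{-1}-2\kappa=\frac{(1-z^2)(1-z^q)}{z(1+z^q)},\qquad \kappa-z=\frac{(1-z^2)z^{q-1}}{1+z^q}.
\]
So $\Lambda=p\kappa+t(z+z^{-1}-2\kappa)$ and $R=\tau(z+z^{-1}-2\kappa)+(p-2)(\kappa-z)$, giving (b). Part (c) follows from the displayed formulas, $\alpha\leq1/10$ and $t=1/(1-\zeta)$.
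\end{proof}

\begin{lemma}\label{lem:paths}
For admissible $z$, the following statements hold.
\begin{enumerate}
\item[\textup{(a)}] Given $y_0=y$ and $y_m=y'$, the minimum of
\begin{equation}\label{eq:wormform}
\sum_{j=1}^m\Big(\frac t2(z+z^{-1})(y_{j-1}^2+y_j^2)-2ty_{j-1}y_j\Big)
\end{equation}
is $W_m(y,y'):=\frac12\omega_m^+(y+y')^2+\frac12\omega_m^-(y-y')^2$. The same holds with $m=\infty$ for two rays with initial values $y$ and $y'$.
\item[\textup{(b)}] Let $k\geq2$. Given $d_1$ and $d_k$, the minimum of
\[
Q(d_1,\ldots,d_k):=\sum_{j=1}^kd_j^2+t\tau\sum_{j=1}^{k-1}(d_j-d_{j+1})^2
\]
is $\frac12h_k^+(d_1+d_k)^2+\frac12h_k^-(d_1-d_k)^2$, where $h_k^\pm:=t(1\mp\zeta^k)/(1\pm\zeta^{k-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both forms are positive definite and invariant under reversing the path. So it suffices to treat symmetric and antisymmetric end values. At a minimizer the partial derivatives at the inner vertices vanish. The value of the form is then the sum, over the two ends, of the end value times half the partial derivative there.

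In (a), the minimizers are the multiples of $y_j=z^j\pm z^{m-j}$, and
\[
\frac t2(z+z^{-1})y_0-ty_1=\omega(1\mp z^m)=\omega_m^\pm y_0.
\]
On a ray, \eqref{eq:wormform} equals $\omega y_0^2+(t/z)\sum_j(y_j-zy_{j-1})^2$, whose minimum is $\omega y_0^2$.

In (b), we have $t\tau(1-\zeta)^2=\zeta$. So the minimizers are the multiples of $d_j=\zeta^{j-1}\pm\zeta^{k-j}$, and $d_1+t\tau(d_1-d_2)=t(1\mp\zeta^k)=h_k^\pm d_1$.
\end{proof}

The formula for $h_k^+$ gives $h_1^+=1/2$. As $k$ grows, $h_k^+$ increases to $t$ and $h_k^-$ decreases to $t$. Therefore
\begin{equation}\label{eq:Qlower}
Q(d_1,\ldots,d_k)\geq h_{p-3}^+(d_1^2+d_k^2)\qquad\text{for all }k\geq p-3,
\end{equation}
including the case $k=1$.

\section{Elimination of the layers of a tessellation}\label{sec3}

Throughout this section, $G$ is a $(p,\geq q)$-tessellation, $z$ is admissible and $\Lambda=\Lambda(z)$. Let $A_i:=A(G_i)$, let $B_i$ be the $V_i\times V_{i+1}$ block of $A(G)$, and let $P_i$ be the projection onto the black vertices of $V_i$. For $i\geq1$, define
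\[
L_i:=t\big((z+z^{-1})I-A_i\big)+\kappa P_i,\qquad
S_i:=\kappa\big((p-2-2\tau)I-P_i\big)+\tau A_i.
\]
Then $L_i[\y]\geq z^{-1}(1-z)^2\|\y\|^2$, and Lemma \ref{lem:identities} (b) gives
\begin{equation}\label{eq:split}
\Lambda I-A_i=L_i+S_i.
\end{equation}
We first show that eliminating a layer which carries $L_{i+1}$ produces almost exactly $S_i$ (Lemma \ref{lem:key}). This yields an upper bound for every $z$ (Lemma \ref{lem:upper}) and a matching lower bound for some $z$ (Lemma \ref{lem:lower}).

For $i\geq0$ and vectors $\x$ on $V_i$ and $\y$ on $V_{i+1}$, set
\begin{align*}
\Phi_i(\x,\y)&:=2\langle\x,B_i\y\rangle-L_{i+1}[\y],\\
\Psi_i(\x,\y)&:=2\langle\x,B_i\y\rangle-\kappa\|P_{i+1}\y\|^2
-\sum_{\text{vertex worms}}W_{q-2}(y_w,y_{w'})-\sum_{\text{edge worms}}W_{q-3}(y_w,y_{w'}),
\end{align*}
where the sums run over the worms of $G_{i+1}$, and $w,w'$ are the ends of the worm. Note that $L_{i+1}[\y]$ is $\kappa\|P_{i+1}\y\|^2$ plus the sum of the forms \eqref{eq:wormform} over all worms. By Lemma \ref{lem:paths} (a), if $G=H_{p,q}$, then $\Psi_i$ is the maximum of $\Phi_i$ over the white entries of $\y$.

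\begin{lemma}\label{lem:key}
The following statements hold.
\begin{enumerate}
\item[\textup{(a)}] $\Psi_0(\x,\y)\leq p\kappa x_o^2$, and $\Psi_i(\x,\y)\leq S_i[\x]+\delta\|\x\|^2$ for $i\geq1$.
\item[\textup{(b)}] If $G=H_{p,q}$, then $\|B_iL_{i+1}^{-1}B_i^\tr-S_i\|\leq\delta$ for $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From each worm, separate the term $\omega_{q-2}^+(y_w^2+y_{w'}^2)$. By Lemma \ref{lem:identities} (a), a child $w$ of $v$ then contributes
\[
y_w^2-2\kappa x_vy_w=(y_w-\kappa x_v)^2-\kappa^2x_v^2
\]
to $-\kappa\Psi_i$, and the rest of a vertex worm contributes $t\tau(y_w-y_{w'})^2$. This proves the assertion for $i=0$.

Let $i\geq1$. For $v\in V_i$, let $\bm d_v$ list the numbers $y_w-\kappa x_v$ over the children $w$ of $v$, in order. For an edge $vv'$ of $G_i$ whose worm has ends $w,w'$, put $X_\pm:=(x_v\pm x_{v'})/\sqrt2$ and $Y_\pm:=(y_w\pm y_{w'})/\sqrt2$. The last identity in Lemma \ref{lem:identities} (a) gives
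\begin{equation}\label{eq:decomp}
-\kappa\Psi_i(\x,\y)=\sum_{v\in V_i}\big(Q(\bm d_v)-k_v\kappa^2x_v^2\big)+\sum_{vv'\in E(G_i)}\sum_\pm\Gamma_\pm Y_\pm^2.
\end{equation}

Suppose that each $Q(\bm d_v)$ is replaced by $h$ times the sum of the squares of its first and last arguments, where $h=t/(1+\eta)$ and $-1<\eta\leq11/9$. The terms involving $\y$ then split over the edges of $G_i$ into the expressions $h(Y_\pm-\kappa X_\pm)^2+\Gamma_\pm Y_\pm^2$. Since $h+\Gamma_\pm>0$, we have
\begin{equation}\label{eq:junction}
\min_{Y}\big(h(Y-\kappa X_\pm)^2+\Gamma_\pm Y^2\big)
=\frac{h\Gamma_\pm}{h+\Gamma_\pm}\kappa^2X_\pm^2
=\frac{t\mu_\pm}{1+\eta\mu_\pm}\kappa^2X_\pm^2.
\end{equation}
Accordingly, define
\[
\Theta(\eta):=\kappa\sum_{v\in V_i}k_vx_v^2-\kappa t\sum_{vv'\in E(G_i)}\sum_\pm\frac{\mu_\pm X_\pm^2}{1+\eta\mu_\pm}.
\]
The values $h=h_{p-3}^\pm$ correspond to
\[
\eta_\pm:=\pm\frac{\zeta^{p-4}(1+\zeta)}{1\mp\zeta^{p-3}},\qquad\text{where}\quad|\eta_\pm|\leq\frac{11}9\beta^{p-4}.
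\]
By \eqref{eq:Qlower}, \eqref{eq:decomp} and \eqref{eq:junction}, we obtain $\Psi_i(\x,\y)\leq\Theta(\eta_+)$.

Now
\[
-\kappa t\sum_\pm\mu_\pm X_\pm^2=\tau\big((1-\kappa)X_+^2-(1+\kappa)X_-^2\big)=\tau\big(2x_vx_{v'}-\kappa x_v^2-\kappa x_{v'}^2\big),
\]
so $\Theta(0)=S_i[\x]$. Moreover, $\sum_{vv'}\sum_\pm X_\pm^2=2\|\x\|^2$ and $\kappa\mu_\pm^2\leq4\beta^2/z$. Hence, for $\eta\in\{\eta_+,\eta_-\}$,
\begin{equation}\label{eq:error}
|\Theta(\eta)-S_i[\x]|\leq2\cdot\frac{10}9\cdot\frac{4\beta^2}{z}\cdot\frac{(11/9)\beta^{p-4}}{1-11/45}\,\|\x\|^2\leq\delta\|\x\|^2.
\end{equation}
This proves (a).

(b) Here $(B_iL_{i+1}^{-1}B_i^\tr)[\x]=\max_{\y}\Phi_i(\x,\y)=\max_{\y}\Psi_i(\x,\y)$. By (a) and \eqref{eq:error}, it suffices to find $\y$ with $\Psi_i(\x,\y)\geq\Theta(\eta_-)$.

If $p\geq5$, every vertex has at least two children, so distinct edge worms have no common end. Choose the values at their ends to attain \eqref{eq:junction} with $h=h_{p-3}^-$, and choose the other black entries to minimize each $Q(\bm d_v)$. By Lemma \ref{lem:paths} (b), $Q(\bm d_v)$ is then at most $h_{p-3}^-$ times the sum of the squares of its first and last arguments. So $\Psi_i\geq\Theta(\eta_-)$.

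If $p=4$, then $\eta_-=-1$. Taking $\bm d_v=\bm0$ for all $v$ in \eqref{eq:decomp} gives $\Psi_i=\Theta(-1)$.
\end{proof}

Summing over the layers gives the upper bounds.

\begin{lemma}\label{lem:upper}
For every admissible $z$, we have
\begin{enumerate}
\item[\textup{(a)}] $\rho(H_{p,q})\leq\Lambda(z)+\delta(z)$.
\item[\textup{(b)}] $\rho(G)\leq\Lambda(z)+\delta(z)+31z^{2q-5}$.
\item[\textup{(c)}] If $\rho(G)^3<z^{3-q}$, then $\rho(G)\leq\Lambda(z)+\delta(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\x_i$ be the restriction of $\x\in\ell^2(V(G))$ to $V_i$. By \eqref{eq:split},
\begin{equation}\label{eq:sum}
(\Lambda I-A(G))[\x]=\Lambda x_o^2+\sum_{i\geq1}S_i[\x_i]-\sum_{i\geq0}\Phi_i(\x_i,\x_{i+1}).
\end{equation}

(a) In $H_{p,q}$ we have $\Phi_i\leq\Psi_i$. By Lemma \ref{lem:key} (a) and $\Lambda>p\kappa$, the right side of \eqref{eq:sum} is at least $-\delta\|\x\|^2$.

(b) We may assume that $\x$ is nonnegative. Write
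\[
W_m(y,y')=\omega\frac{1+z^{2m}}{1-z^{2m}}(y^2+y'^2)-\frac{4\omega z^m}{1-z^{2m}}\,yy'.
\]
The first coefficient lies between $\omega$ and $\omega+2z^{2m-1}$, and $z^m/(1-z^{2m})$ decreases with $m$. So for $m\leq m'\leq\infty$ and $y,y'\geq0$,
\[
W_{m'}(y,y')\geq W_m(y,y')-2z^{2m-1}(y^2+y'^2).
\]
Consequently, with $\y=\x_{i+1}$,
\[
\Phi_i(\x_i,\y)\leq4z^{2q-5}\|\y\|^2+\Psi_i(\x_i,\y)+2z^{2q-7}\sum_{\text{edge worms}}(y_w^2+y_{w'}^2).
\]
Adding the last term to $\Psi_i$ amounts to decreasing both $\Gamma_\pm$ in \eqref{eq:decomp} by $2\kappa z^{2q-7}\leq3\alpha^2$. They remain at least $-1/4$. For $h\geq1/2$, the function $\Gamma\mapsto h\Gamma/(h+\Gamma)$ in \eqref{eq:junction} has derivative at most $4$ on $[-1/4,\infty)$. Thus the bound of Lemma \ref{lem:key} (a) increases by at most $24\kappa\alpha^2\|\x_i\|^2\leq27z^{2q-5}\|\x_i\|^2$. Now (b) follows from \eqref{eq:sum}.

(c) Choose $\lambda>\rho(G)$ with $\lambda^3\leq z^{3-q}$. Let $\x'$ be a nonzero nonnegative vector and put $\x:=(\lambda I-A(G))^{-1}\x'$. The spectral measure of $\x$ is that of $\x'$ multiplied by the increasing function $s\mapsto(\lambda-s)^{-2}$. So the Rayleigh quotient of $\x$ is at least that of $\x'$, and it suffices to bound the former.

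The Neumann series shows that $\x$ is positive. Since $A(G)\x\leq\lambda\x$ entrywise, entries at adjacent vertices have ratio at most $\lambda$. The ends of a worm are at distance at most $3$ in $G$, so their entries $y,y'$ have ratio at most $z^{-m}$ for $m\in\{q-3,q-2\}$. Equivalently, $|y-y'|\leq(\omega_m^+/\omega)(y+y')$. As $\omega_m^+\omega_m^-=\omega^2$, for $m'\geq m$ we get
\[
W_{m'}(y,y')-W_m(y,y')=\frac{\omega_{m'}^+-\omega_m^+}{2}\left((y+y')^2-\frac{\omega^2}{\omega_m^+\omega_{m'}^+}(y-y')^2\right)\geq0.
\]
Hence $\Phi_i(\x_i,\x_{i+1})\leq\Psi_i(\x_i,\x_{i+1})$ for all $i$, and we conclude as in (a).
\end{proof}

For the lower bound, let $G=H_{p,q}$ and put $T_i=T_i(z):=L_{i+1}^{-1}B_i^\tr$ for $i\geq1$. The matrix $L_{i+1}$ is strictly diagonally dominant, with positive diagonal and nonpositive off-diagonal entries. So $T_i$ is a nonnegative matrix. Call an admissible $z$ \emph{expanding} if $\|T_i\x\|\geq\|\x\|$ for all $i\geq1$ and all nonnegative $\x$.

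For nonnegative $\x$, Lemma \ref{lem:key} (b) gives
\[
\|B_i^\tr\x\|\,\|P_{i+1}T_i\x\|\geq\langle B_i^\tr\x,T_i\x\rangle\geq\kappa\|B_i^\tr\x\|^2-(2\kappa\tau+\delta)\|\x\|^2.
\]
Since $\|B_i^\tr\x\|^2\geq(p-3)\|\x\|^2$, we obtain the following test for expansion:
\begin{equation}\label{eq:expand}
\|P_{i+1}T_i\x\|\geq\frac{\kappa(p-3-2\tau)-\delta}{\sqrt{p-3}}\,\|\x\|.
\end{equation}

\begin{lemma}\label{lem:lower}
If $z_2$ is expanding, then $\rho(H_{p,q})\geq\Lambda(z)-\delta(z)$ for some $z\in(0,z_2]$.
\end{lemma}

\begin{proof}
Suppose not, and write $\rho=\rho(H_{p,q})$. Since $\|T_i\|\leq\sqrt p\,z/(1-z)^2$, there is $z_1\in(0,z_2)$ with $\|T_i(z_1)\|\leq1/2$ for all $i$. On $J:=[z_1,z_2]$, the function $\Lambda-\delta-\rho$ has a positive minimum. The operators $L_i$, $S_i$ and $T_i$ are bounded and norm continuous in $z\in J$, uniformly in $i$.

Take $z\in J$, $i\geq1$ and a vector $\x_i$ on $V_i$. Put $\x_{j+1}:=T_j\x_j$ for $j\geq i$. Let $\bm f$ agree with $\x_j$ on $V_j$ for $i\leq j\leq n$ and vanish elsewhere. With $M_j:=B_jL_{j+1}^{-1}B_j^\tr$, we have $L_{j+1}[\x_{j+1}]=\langle\x_j,B_j\x_{j+1}\rangle=M_j[\x_j]$. Hence \eqref{eq:split} gives
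\[
(\Lambda-\rho)\|\bm f\|^2\leq(\Lambda I-A(G))[\bm f]=L_i[\x_i]+S_n[\x_n]+\sum_{j=i}^{n-1}(S_j-M_j)[\x_j].
\]
The last sum is at most $\delta\|\bm f\|^2$ by Lemma \ref{lem:key} (b). So there is $C>1$, independent of $z$, $i$, $n$ and $\x_i$, such that
\begin{equation}\label{eq:window}
\sum_{j=i}^n\|\x_j\|^2\leq C\big(\|\x_i\|^2+\|\x_n\|^2\big).
\end{equation}

Let $U$ be the set of $z\in J$ such that $\sup_i\|T_{i+m-1}\cdots T_i\|<1$ for some $m\geq1$. It is open in $J$ and contains $z_1$. We claim that $z\in U$ if and only if
\begin{equation}\label{eq:stable}
\sum_{j\geq i}\|\x_j\|^2\leq C\|\x_i\|^2\qquad\text{for all }i\geq1\text{ and all }\x_i.
\end{equation}
If $z\in U$, then $\|\x_n\|\to0$, and \eqref{eq:stable} follows from \eqref{eq:window}. The converse is a standard argument from stability theory, in the spirit of Datko \cite{D}. By \eqref{eq:stable}, the tails $\sigma_n:=\sum_{j\geq n}\|\x_j\|^2$ satisfy $\sigma_{n+1}\leq(1-1/C)\sigma_n$. Thus $\|\x_{i+m}\|^2\leq C(1-1/C)^m\|\x_i\|^2$, and $z\in U$.

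Each partial sum in \eqref{eq:stable} is continuous in $z$, so $U$ is also closed. Therefore $U=J$. But $z_2\notin U$, because $z_2$ is expanding and the $T_i$ are nonnegative. This contradiction proves the lemma.
\end{proof}

\section{The spectral radius of hyperbolic tessellations}\label{sec4}

It remains to optimize over $z$. Recall that $\Lambda(z)=z^{-1}+\gamma^2z+R(z)$, where $R>0$ is given by \eqref{eq:R}.

\begin{lemma}\label{lem:R}
Let $p+q$ be sufficiently large and $z_2:=1.8/\sqrt p$. Then $z_2$ is expanding, and on $(0,z_2]$ we have
\begin{enumerate}
\item[\textup{(a)}] $R(z)=(1-z^2)z^{q-3}\big(1+(p-3)z^2\big)\big(1+O(z^{q-2})\big)$.
\item[\textup{(b)}] $q/5\leq zR'(z)/R(z)\leq2q$.
\item[\textup{(c)}] $R-\delta$ is increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z_2\leq0.9$, and $z_2^{q-3}\to0$ as $p+q\to\infty$. So every $z\in(0,z_2]$ is admissible, and $\beta$, $\tau$ and $\delta/z$ tend to zero uniformly on this interval.

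At $z=z_2$, inequality \eqref{eq:expand} gives
\[
\|P_{i+1}T_i\x\|^2\geq(1-o(1))\frac{3.24(p-3)}{p}\|\x\|^2
\]
for nonnegative $\x$. This suffices for $p\geq5$. If $p=4$, then $q$ is large. So each black vertex has two white neighbors in its layer, and these pairs are disjoint. The vector $\y=T_i\x$ is nonnegative and $L_{i+1}\y$ vanishes at white vertices. Hence $y_{w'}\geq y_w/(z_2+z_2^{-1})$ for each such neighbor $w'$ of a black vertex $w$. Therefore $\|\y\|^2\geq1.49\|P_{i+1}\y\|^2\geq(1.2-o(1))\|\x\|^2$, and $z_2$ is expanding in this case too.

The expression in large parentheses in \eqref{eq:R} equals $1+(p-3)z^2+O(\beta)$, and $z$ times its derivative equals $2(p-3)z^2+O(q\beta)$. This gives (a), and also
\[
\frac{zR'(z)}{R(z)}=q-3-\frac{2z^2}{1-z^2}+\frac{2(p-3)z^2}{1+(p-3)z^2}+O(q\beta).
\]
Since $q-3\geq q/4$ and $z^2/(1-z^2)=O(1/p)=o(q)$, part (b) follows. By (a) and (b), we have $zR'\geq qz^{q-3}/30$. On the other hand, $z\delta'\leq15pqz^{q-3}\beta^{p-3}\leq60qz^{q-3}\beta$. This proves (c).
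\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $z_*\leq1/\gamma$ attain the minimum in \eqref{eq:Lambda}. Since $1/\gamma<z_2$, it is admissible, and $\delta(z_*)\leq\delta(1/\gamma)=15\gamma^{1-(p-2)(q-2)}$. Lemma \ref{lem:upper} (a) gives the upper bound for $H_{p,q}$. If $q\geq7$ and $p+q$ is large, then \eqref{eq:DM} yields $\rho(G)^3<27\gamma^3\leq\gamma^{q-3}\leq z_*^{3-q}$ for every $(p,\geq q)$-tessellation $G$. So Lemma \ref{lem:upper} (c) gives the last assertion.

By Lemmas \ref{lem:lower} and \ref{lem:R}, we have $\rho(H_{p,q})\geq\Lambda(z)-\delta(z)$ for some $z\in(0,z_2]$. Both $z^{-1}+\gamma^2z$ and $R-\delta$ are increasing on $[1/\gamma,z_2]$, so we may take $z\leq1/\gamma$. Then $\Lambda(z)-\delta(z)\geq\lambda_{p,q}-\delta(1/\gamma)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Since $\rho(G)\leq p$, finitely many pairs $(p,q)$ can be absorbed into the implied constant. So assume that $p+q$ is large. By Lemma \ref{lem:R} (a),
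\[
R_0:=R(1/\gamma)=\frac{2(p-2)^2}{\gamma^{q+1}}+O(\gamma^{5-2q}),
\]
and the main term here has order $\gamma^{3-q}$. Also $\delta(1/\gamma)\leq15\gamma^{5-2q}$, because $p\geq4$. Lemma \ref{lem:upper} (b) with $z=1/\gamma$ now shows that every $(p,\geq q)$-tessellation satisfies
\[
\rho(G)\leq2\gamma+R_0+46\gamma^{5-2q}.
\]

For the lower bound, write $z=(1-s)/\gamma$ with $0\leq s<1$. Then $z^{-1}+\gamma^2z\geq2\gamma+\gamma s^2$. By Lemma \ref{lem:R} (b), $R(z)\geq(1-s)^{2q}R_0\geq(1-2qs)R_0$. Minimizing over $s$ gives $\lambda_{p,q}\geq2\gamma+R_0-q^2R_0^2/\gamma$. Hence, by Theorem \ref{thm:formula},
\[
\rho(H_{p,q})\geq2\gamma+R_0-O(q^2\gamma^{5-2q}).
\]
Dividing the error terms by $\gamma^{3-q}$ gives the stated relative error.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Laurent}]
Put $\varepsilon=1/\gamma$ and $z=\varepsilon w$, so that $(p-2)z^2=(1-\varepsilon^2)w^2$. By \eqref{eq:R},
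\[
\varepsilon\Lambda(\varepsilon w)=w^{-1}+w+\varepsilon^{q-2}f(\varepsilon,w),
\]
where $f$ is a rational function over $\mathbb Q$ that depends only on $q$ and is regular at $(0,1)$. The function $w^{-1}+w$ has a nondegenerate critical point at $1$. By the implicit function theorem, for small $\varepsilon$ the right side has a unique critical point $w(\varepsilon)$ near $1$. It is analytic in $\varepsilon$ with rational Taylor coefficients.

The minimizer $w_*=\gamma z_*$ tends to $1$ as $p\to\infty$, since $w_*^{-1}+w_*\leq\varepsilon\Lambda(\varepsilon)\to2$. It is a critical point, since $\Lambda'(\varepsilon)=R'(\varepsilon)>0$ excludes the endpoint. So $w_*=w(\varepsilon)$, and $\varepsilon\lambda_{p,q}$ is a convergent power series in $\varepsilon$ with rational coefficients. It differs from $2$ by at most $\varepsilon^{q-2}f(\varepsilon,1)$. The result follows from Theorem \ref{thm:formula}.
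\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
The asymptotic formula is Theorem \ref{thm:second} with $p=q=4g$.

Now let $p=q=8$. Every $z\in(0,1/2]$ is admissible and has $\delta(z)\leq15\cdot2^{-35}<5\cdot10^{-10}$. At $z=1/2$ we have $\kappa\geq1/2$ and $\tau\leq1/63$, so $1/2$ is expanding by \eqref{eq:expand}. Here
\[
\Lambda(z)=\frac1z+7z+\frac{6z^7(1-z^2)}{1+z^8}+\frac{z^5(1-z^2)^2(1-z^8)}{(1-z^6)(1+z^8)^2}.
\]
Let $\varphi$ be either of the last two summands, and put $\ell:=z\varphi'/\varphi$. Differentiating factor by factor shows that $\ell\geq3$ and $z\ell'\geq-5$ on $(0,1/2]$. Thus $z^2\varphi''/\varphi=\ell^2-\ell+z\ell'>0$, and so $\Lambda''\geq2z^{-3}\geq16$ on this interval.

At $z_0=0.3738$, direct evaluation gives
\[
5.3024982751<\Lambda(z_0)<5.3024982752,\qquad0<\Lambda'(z_0)<1.4\cdot10^{-4}.
\]
Hence $\Lambda(z)\geq\Lambda(z_0)-\Lambda'(z_0)^2/32>\Lambda(z_0)-7\cdot10^{-10}$ on $(0,1/2]$. Lemma \ref{lem:lower} and Lemma \ref{lem:upper} (a) now yield
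\[
5.302498273<\rho(H_{8,8})<5.302498276.
\]
Dividing by $8$, we obtain $r_2=0.662812284\ldots$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} L. Bartholdi, Cactus trees and lower bounds on the spectral radius of vertex-transitive graphs, in: Random Walks and Geometry, de Gruyter, Berlin, 2004, 349--361.

\bibitem{BCCH} L. Bartholdi, S. Cantat, T. Ceccherini-Silberstein, P. de la Harpe, Estimates for simple random walks on fundamental groups of surfaces, Colloq. Math. 72 (1997) 173--193.

\bibitem{BC} L. Bartholdi, T. Ceccherini-Silberstein, Growth series and random walks on some hyperbolic graphs, Monatsh. Math. 136 (2002) 181--202.

\bibitem{D} R. Datko, Uniform asymptotic stability of evolutionary processes in a Banach space, SIAM J. Math. Anal. 3 (1972) 428--445.

\bibitem{DM} Z. Dvo\v{r}\'ak, B. Mohar, Spectral radius of finite and infinite planar graphs and of graphs of bounded genus, J. Combin. Theory Ser. B 100 (2010) 729--739. Statements and numbering follow arXiv:0907.1591.

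\bibitem{G} S. Gou\"ezel, A numerical lower bound for the spectral radius of random walks on surface groups, Combin. Probab. Comput. 24 (2015) 838--856.

\bibitem{HS} Y. Higuchi, T. Shirai, Isoperimetric constants of $(d,f)$-regular planar graphs, Interdiscip. Inform. Sci. 9 (2003) 221--228.

\bibitem{K} H. Kesten, Symmetric random walks on groups, Trans. Amer. Math. Soc. 92 (1959) 336--354.

\bibitem{LLLW} Z. Li, W. Linz, L. Lu, Z. Wang, On the maximum spread of planar and outerplanar graphs, Electron. J. Combin. 31(3) (2024) P3.25.

\bibitem{N} T. Nagnibeda, An upper bound for the spectral radius of a random walk on surface groups, J. Math. Sci. 96 (1999) 3542--3549.

\bibitem{P} W. L. Paschke, Lower bound for the norm of a vertex-transitive graph, Math. Z. 213 (1993) 225--239.

\bibitem{WLW} W. Wang, L. Liu, Y. Wang, Maximum spread of $K_r$-minor free graphs, arXiv preprint, November 2024.

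\bibitem{Z} A. \.Zuk, A remark on the norm of a random walk on surface groups, Colloq. Math. 72 (1997) 195--206.

\end{thebibliography}

\end{document}
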